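\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\HFLh}{\widehat{HFL}}
\newcommand{\HFm}{\mathbf{HF}^-}
\newcommand{\Am}{\mathfrak{A}^-}
\newcommand{\Ah}{\hat{\mathfrak{A}}}
\newcommand{\s}{\mathbf{s}}
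\newcommand{\uu}{\mathfrak{u}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}
\title{Alexander polynomials and surgeries on $L$-space links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Liu proved that the Heegaard Floer homology of an integral surgery on a 2-component $L$-space link depends only on Alexander polynomials and the framing matrix. We extend this to rational homology sphere surgeries on 3-component $L$-space links, for every framing outside an explicit finite set. This set is empty if some component is unknotted. We also show that the theorem has no extension to all $L$-space links: for every $l\geq5$, there are two $l$-component $L$-space links with the same linking numbers and the same Alexander polynomials of all sublinks, on which one and the same framing produces rational homology spheres with different graded Heegaard Floer homology.
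\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background on $L$-space links.}
We work over $\F=\Z/2\Z$. A rational homology sphere $Y$ is an \emph{$L$-space} if $\dim\HFh(Y)=|H_1(Y)|$. Following Gorsky and N\'emethi \cite{GN2}, a link $L\subset S^3$ is an \emph{$L$-space link} if every surgery on it with sufficiently large integral coefficients is an $L$-space. These links were studied systematically by Y. Liu \cite{Liu}, who showed that their sublinks are again $L$-space links. Examples include algebraic links \cite{GN2}, the Whitehead link and the Borromean rings \cite{Liu}, and negative alternating chainmail links \cite{Agol}.

\begin{defn}[Alexander data]
The \emph{Alexander data} of an oriented, ordered link consist of its linking numbers and the multi-variable Alexander polynomials of all its sublinks. The polynomials are taken with Conway's normalization, which corresponds to the one given by link Floer homology \cite{BC}.
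\end{defn}

The Floer homology of surgeries on an $L$-space knot can be read from its Alexander polynomial \cite{OSlens,OSinteger}. Liu obtained the analogue for two components. We write $\Lambda=\Lambda(p_1,\dots,p_l)$ for the matrix with the surgery coefficients $p_i$ on the diagonal and the linking numbers elsewhere.

\begin{fact}[{\cite[Theorem 1.17]{Liu}}]
\label{fact:Liu}
If $L$ is a 2-component $L$-space link, then $\HFm(S^3_\Lambda(L))$, with its absolute gradings, is determined by $\Lambda$ and the Alexander data of $L$.
\end{fact}

The proof uses the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}, in which the maps of length two vanish by parity. From three components on there are maps of length three, and \cite[Remark 1.18]{Liu} points out that the Alexander polynomials give no evident control of them.

Later work has gone in several directions. For two components, Chen, Zemke and Zhou \cite{CZZ} computed the whole link surgery module, and formulas for $d$-invariants are given in \cite{GLM,Li}. Borodzik, B. Liu and Zemke \cite{BLZ} proved that the link Floer complex of a plumbed $L$-space link is formal, and hence determined by Alexander polynomials. For three components, Dawra \cite{Dawra} showed that the Alexander data determine $HFL^-$. However, the length three maps cannot be ignored. Gorsky, Lidman, B. Liu and Moore \cite{GLLM} related them to the triple linking number, and Hendricks, Stoffregen and Zemke \cite{HSZ} recently showed that the link Floer complex of the Borromean rings is not formal.

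\subsection{Surgeries on 3-component links.}
Our first result is that, in spite of this, Fact \ref{fact:Liu} extends to three components. Recall that $\Spinc(S^3_\Lambda(L))$ is identified with $\HH(L)/\Lambda\Z^l$, where $\HH(L)=\prod_i\big(\Z+\frac12\lk(L_i,L-L_i)\big)$.

\begin{thm}
\label{thm:three}
Let $L=L_1\cup L_2\cup L_3$ be an $L$-space link, and let $g_i$ be the genus of $L_i$. Let $\Lambda=\Lambda(p_1,p_2,p_3)$ have $\det\Lambda\neq0$, and suppose that
\begin{equation}
\label{eq:range}
p_i<0\quad\text{or}\quad p_i\geq 2g_i-1\qquad\text{for at least one } i.
\end{equation}
Then for every $\Spinc$ structure $\uu$, the absolutely graded $\F[[U]]$-module $\HFm(S^3_\Lambda(L),\uu)$ is determined by $\Lambda$, $\uu$ and the Alexander data of $L$.
\end{thm}

\begin{cor}
For any 3-component $L$-space link, the conclusion of Theorem \ref{thm:three} holds for all but finitely many framings with $\det\Lambda\neq0$. If some component is unknotted, it holds for all of them.
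\end{cor}

The answer is explicit; see Theorem \ref{thm:explicit}. It is a lattice homology, except in one case modelled on the Borromean rings, where there is a single correction term. We do not compute the length three maps. Instead we show that the shape of the weight function on the lattice allows them to be removed by a change of basis.

\subsection{Links with more components.}
One would like Fact \ref{fact:Liu} to hold for any number of components. Our second result is that it does not.

\begin{thm}
\label{thm:five}
For every $l\geq5$, there are non-split $l$-component $L$-space links $L$ and $L'$ with the same Alexander data, and a framing $\Lambda$ with $\det\Lambda\neq0$, such that
\[\HFh(S^3_\Lambda(L))\not\cong\HFh(S^3_\Lambda(L'))\]
as $\mathbb{Q}$-graded vector spaces. In particular, the graded modules $\HFm$ of the two surgeries are not isomorphic, however the $\Spinc$ structures are matched.
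\end{thm}

The links $L$ and $L'$ are related by Conway mutations, and we tell them apart through the Thurston norm. That mutation can change Floer homology by changing a genus was shown by Ozsv\'ath and Szab\'o \cite{OSmutation}; see \cite{Clarkson} for closed manifolds. The point here is to make this happen among $L$-space links with few components.

\begin{rem}
The two theorems leave some cases undecided. For three components, we do not treat $\det\Lambda=0$. When \eqref{eq:range} fails, our proof still applies unless the weight function has a \emph{spike} (Definition \ref{defn:spike}). This can be checked from the Alexander data. We know no link for which a spike occurs, but we have not ruled one out. Finally, the following question remains open.
\end{rem}

\begin{question}
Does Fact \ref{fact:Liu} hold for 4-component $L$-space links?
\end{question}

\subsection{Organization and conventions.}
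Section 2 rewrites the perturbed surgery complex of \cite{Liu} in terms of cubes. In Section 3 we prove Theorem \ref{thm:three}. In Section 4 we construct the links for Theorem \ref{thm:five}, and in Section 5 we distinguish their surgeries.

The complexes $\mathbf{CF}^-$ are completed, and the generator of $\HFm(S^3)$ has degree $0$. We denote the standard basis vectors by $e_i$, and put $L_B=\bigcup_{i\in B}L_i$.

\section{The perturbed surgery complex}

\subsection{The weight function.}
Let $L$ be an oriented $l$-component $L$-space link. For $\s\in\HH(L)$, the generalized Floer complex $\Am_\s(L)$ of \cite{MO} has homology $\F[[U]]$, with generator in degree $-2H_L(\s)$. For the empty link we put $H=0$.

\begin{fact}[\cite{GN1}; see also \cite{BG}]
\label{fact:H}
The functions $H_{L_B}$ are determined by the Alexander data of $L$.
\end{fact}

We write $V_i=H_{L_i}$. Since $L_i$ is an $L$-space knot, $V_i:\Z\to\Z_{\geq0}$ is non-increasing, $V_i(-a)=V_i(a)+a$, and $V_i(a)=0$ if and only if $a\geq g_i$; see \cite{OSlens}.

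Fix $\Lambda$ with $\det\Lambda\neq0$, a class $\uu\in\HH(L)/\Lambda\Z^l$, and $\s^0\in\uu$. For $B\subseteq\{1,\dots,l\}$, let
\[\psi_B(\s)=\big(s_i-\tfrac12\lk(L_i,L-L_B)\big)_{i\in B}\in\HH(L_B).\]
Decompose $\R^l$ into the \emph{cells} $(x,B)=x+\sum_{i\in B}[0,1]e_i$, where $x\in\Z^l$.

\begin{defn}[Weights]
The \emph{weight} of a cell is the integer
\[w(x,B)=q(x)-H_{L_B}\big(\psi_B(\s^0+\Lambda x)\big),\qquad q(x)=\tfrac12x^T\Lambda x+\sum_i\big(\psi_{\{i\}}(\s^0)-\tfrac{p_i}2\big)x_i.\]
\end{defn}

For a vertex $v$ and a vector $e=\pm e_i$, put $a(v,e)=w(v+e)-w(v)$. Then $a(v,e_i)=\psi_{\{i\}}(\s^0+\Lambda v)$. Using the symmetry of $V_i$, we obtain for $e=\pm e_i$ and $e'=\pm e_j$:
\begin{align}
\label{eq:edge}
w([v,v+e])&=w(v)-V_i(a(v,e)),\\
\label{eq:quadratic}
a(v+e,e')&=a(v,e')+e^T\Lambda e',\qquad a(v,e)+a(v,-e)=p_i.
\end{align}

The next proposition is the perturbed surgery formula of \cite[Section 5]{Liu}. Similar descriptions appear in \cite{GN3,GLM,GLLM}.

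\begin{prop}
\label{prop:model}
If $\beta$ is a face of a cell $\alpha$, then $w(\beta)\geq w(\alpha)$. The complex $\mathbf{CF}^-(S^3_\Lambda(L),\uu)$ is graded homotopy equivalent to a complex $\big(\prod_\alpha\F[[U]]\cdot\alpha,\ D\big)$ with one generator for each cell, such that
\begin{enumerate}[(i)]
\item $\alpha$ has degree $2w(\alpha)+\dim\alpha+d_0$, where $d_0\in\mathbb{Q}$ depends only on $\Lambda$ and $\s^0$;
\item $D\alpha$ is the sum of $U^{w(\beta)-w(\alpha)}\beta$ over the faces $\beta$ of codimension one, plus multiples of faces of odd codimension at least three.
\end{enumerate}
\end{prop}

\begin{proof}
The part of the link surgery complex \cite[Theorem 1.1]{MO} belonging to $\uu$ is the product, over all cells $(x,B)$, of the generalized Floer complexes of $L_B$ at $\psi_B(\s^0+\Lambda x)$. For an oriented sublink $\vec M$ of $L_B$, the map $\Phi^{\vec M}$ goes from $(x,B)$ to the face on which the $i$th coordinate is $x_i$ if $L_i\subset\vec M$ has its original orientation, and $x_i+1$ if it has the opposite one. The maps $\Phi^{\pm L_i}$ induce powers of $U$ on homology \cite[Section 5.1]{Liu}. Adding the exponents along a sequence of maps $\Phi^{+L_i}$ from $(x,B)$ to $x$ gives $q(x)-w(x,B)$. On an edge $[x,x+e_i]$, the two exponents are $V_i(a)$ and $V_i(-a)$, with $a=a(x,e_i)$. This gives the relative degrees in (i). By \cite[Theorem 10.2]{Zemke}, the absolute degree $d_0$ of the vertex $0$ is $(c_1^2-2\chi-3\sigma)/4$, evaluated on the surgery cobordism with a $\Spinc$ structure specified by $\s^0$.

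Restrict scalars to $\F[[U]]$, with $U=U_1$. The complex at each cell has free homology, so it deformation retracts onto its homology. We choose one retraction for each generalized Floer complex of each sublink, independently of $\Lambda$, and apply the homological perturbation lemma. The resulting component of $D$ from $\alpha$ to $\beta$ is a finite sum over descending chains of faces from $\alpha$ to $\beta$. In codimension one it is the map induced on homology, which proves the inequality between weights. In even codimension it vanishes by (i).
\end{proof}

\subsection{Lattice homology.}
From now until the end of Section 3 we take $l=3$. Cells of dimension two and three are called \emph{squares} and \emph{cubes}.

Let $S_n\subset\R^3$ be the subcomplex formed by the cells of weight at least $n$. Let $C_k(S_n)$ be the space of possibly infinite sums of its $k$-cells, with the cellular boundary $\partial$, and let $H_k(S_n)$ be the resulting locally finite homology. In analogy with \cite{Nemethi}, put
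\[\mathcal{C}_k=\bigoplus_nC_k(S_n),\qquad \cH_k=\bigoplus_nH_k(S_n).\]
The $n$th summand has degree $2n+k+d_0$, and $U$ acts by the inclusions $S_n\subset S_{n-1}$. We call $\bigoplus_k\cH_k$ the \emph{lattice homology} of $w$.

A map from cells to finite sums of vertices \emph{raises weight} if it sends each cell $\alpha$ to a sum of vertices of weight greater than $w(\alpha)$. Identify $U^{w(\alpha)-n}\alpha$ with the cell $\alpha$ of $S_n$. Then the homogeneous elements of the complex in Proposition \ref{prop:model} span $\bigoplus_k\mathcal{C}_k$, and
\[D=\partial+\delta,\qquad \delta:C_3(S_{n-1})\to C_0(S_n).\]
Here $\delta$ sends each cube to a sum of some of its own vertices, and raises weight. For any such map $\delta$, let $\cH(\delta)$ be the homology of $\partial+\delta$. Thus $\HFm(S^3_\Lambda(L),\uu)$ is the completion of $\cH(\delta)$, and $\cH(0)$ is the lattice homology.

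\begin{defn}[Islands]
An \emph{$n$-island} is a finite connected component $I$ of $S_n$. The integer $n$ is part of the data. A cell \emph{touches} $I$ if it has a vertex in $I$. For a $0$-chain $h$, let $\langle h,I\rangle\in\F$ be the number of its vertices lying in $I$.
\end{defn}

The locally finite $H_0$ of an infinite connected complex is zero. So the pairings $\langle\cdot,I\rangle$ identify $H_0(S_n)$ with a product of copies of $\F$, one for each $n$-island.

\begin{lem}
\label{lem:algebra}
Let $\delta,\delta'$ be two maps as above. Let $\varphi$ be a weight raising map defined on squares, such that each vertex occurs in the images of only finitely many squares of each $S_n$. Suppose that $\langle(\delta+\delta'+\varphi\partial)c,I\rangle=0$ for all $n$, all $n$-islands $I$, and all cubes $c$ with $w(c)\geq n-1$. Then $\cH(\delta)\cong\cH(\delta')$ as graded $\F[U]$-modules.
\end{lem}

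\begin{proof}
The maps induce $\F[U]$-linear maps $\bar\delta,\bar\delta':\mathcal{C}_3\to\cH_0$ and $\bar\varphi:\mathcal{C}_2\to\cH_0$. The last one preserves degree, and $\bar\delta+\bar\delta'=\bar\varphi\partial$. The module $\cH(\delta)$ splits according to the parity of the dimension of cells. If $\mathcal{Z}_2\subset\mathcal{C}_2$ denotes the cycles, the even part is
\[\mathrm{Coker}\big((\partial,\bar\delta):\mathcal{C}_3\to\mathcal{Z}_2\oplus\cH_0\big).\]
The automorphism $(y,h)\mapsto(y,h+\bar\varphi y)$ identifies it with the even part for $\delta'$. The odd part is an extension of $\ker(\bar\delta|_{\cH_3})$ by $\cH_1$. This kernel is the same for $\delta'$. It is a free module, since $H_3(S_n)=\F$ when $S_n=\R^3$ and $H_3(S_n)=0$ otherwise. So both extensions split.
\end{proof}

\section{Surgeries on 3-component $L$-space links}

To construct $\varphi$, we move the contribution of $\delta$ to an $n$-island from cube to cube, until it reaches a cube outside $S_{n-1}$. We need to know that there is such a cube, and that it can be reached.

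\subsection{Cubes of low weight.}

\begin{defn}[Spikes]
\label{defn:spike}
A vertex $v$ is a \emph{spike} if the other $26$ cells containing $v$ all have the same weight, and this weight is less than $w(v)$.
\end{defn}

\begin{lem}
\label{lem:spike}
Let $I$ be an $n$-island such that every cube touching $I$ has weight at least $n-1$. Then $I$ is a single vertex, which is a spike. If there is a spike, then $0\leq p_i\leq2g_i-2$ for all $i$.
\end{lem}

\begin{proof}
Every cell which touches $I$ and is not in $I$ has weight exactly $n-1$. Let $v$ be a vertex of $I$, and let $e=\pm e_i$, $e'=\pm e_j$ with $i\neq j$ and $e^T\Lambda e'\leq0$. We claim that
\begin{equation}
\label{eq:outward}
[v,v+e']\not\subset I\quad\Longrightarrow\quad a(v,e)\geq0.
\end{equation}
Indeed, the square at $v$ spanned by $e$ and $e'$ touches $I$. Hence its edge $[v+e,v+e+e']$ has weight at least $n-1=w([v,v+e'])$. By \eqref{eq:edge} and \eqref{eq:quadratic},
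\[a(v,e)\geq V_j\big(a(v,e')+e^T\Lambda e'\big)-V_j\big(a(v,e')\big)\geq0.\]

Now take a lattice plane meeting $I$ and parallel to $e_i$ and $e_j$, and choose the signs of $e,e'$ so that $e^T\Lambda e'\leq0$. Let $I_0$ be a component of the intersection of this plane with $I$, and let $v$ be a vertex of $I_0$ maximizing $v\cdot(e+e')$. Neither $[v,v+e]$ nor $[v,v+e']$ lies in $I$. So $a(v,e)\geq0$ and $a(v,e')\geq0$ by \eqref{eq:outward}.

Suppose that $[v,v-e]\subset I$. This edge has greater weight than $[v,v+e]$, so $a(v,-e)>a(v,e)\geq0$ by \eqref{eq:edge}, and therefore $p_i>0$. Then both $w(v-ke)$ and $a(v-ke,-e)$ increase with $k\geq0$. By \eqref{eq:edge}, the whole ray from $v$ in the direction $-e$ lies in $S_n$, which is impossible since $I$ is finite. The same argument applies to $e'$, so $I_0=\{v\}$. As the plane and $I_0$ were arbitrary, $I$ has no edges. It is thus a single vertex, and a spike.

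Finally, any spike $v$ is an island of the kind considered. For each $e=\pm e_i$ we can choose $e'$ as in \eqref{eq:outward}, so $a(v,e)\geq0$. Also $V_i(a(v,e))>0$ by \eqref{eq:edge}, so $a(v,e)\leq g_i-1$. Adding the inequalities for $e_i$ and $-e_i$ gives $0\leq p_i\leq2g_i-2$.
\end{proof}

\subsection{Paths of cubes.}
Call a cube \emph{flat} if all of its proper faces have the same weight. If there is a flat cube, then $V_i(0)=0$ for all $i$ by \eqref{eq:edge}. So all components are unknotted, and the weight of each edge is the smaller of the weights of its ends. Also, $\Lambda$ is diagonal by \eqref{eq:quadratic}. A flat cube $x+[0,1]^3$ has $\s^0+\Lambda x=0$, so there is at most one.

\begin{defn}
We say that $(L,\Lambda,\uu)$ is of \emph{Borromean type} if $\Lambda$ is negative definite and there is a flat cube. In this case we denote the flat cube by $c_0$, and call all other cubes \emph{ordinary}. In all other cases every cube is called ordinary.
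\end{defn}

A \emph{path} is a sequence of cubes in which consecutive cubes share a square. We say that the path \emph{crosses} these squares.

\begin{lem}
\label{lem:paths}
Suppose that there is no spike. Let $I$ be an $n$-island, and let $t$ be the greatest weight of a vertex of $I$. Then
\begin{enumerate}[(i)]
\item some ordinary cube of weight at most $n-2$ touches $I$;
\item any two ordinary cubes touching $I$ are joined by a path which crosses only squares that touch $I$ and have weight less than $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{lem:spike}, except in the case of Borromean type. In that case, take a vertex $v$ of $I$ with maximal sum of coordinates. The edges $[v,v+e_i]$ are not in $I$, so $w(v+e_i)\leq n-1$. Hence
\[w(v+e_1+e_2)=w(v+e_1)+w(v+e_2)-w(v)\leq n-2.\]
The cube $v+[0,1]^3$ is then not flat, and has weight at most $n-2$.

For (ii), let $z$ be a set of cubes touching $I$, and let $y(z)$ be the part of $\partial z$ consisting of squares touching $I$. Since $I$ is connected, any two cubes touching $I$ are joined by a path crossing only squares that touch $I$. So $y(z)=0$ only if $z$ is empty or consists of all cubes touching $I$.

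Divide the cubes touching $I$ into classes, two cubes being in the same class if they are joined by a path as in (ii). We may assume that there is more than one class. Let $z$ be a class, so that $y=y(z)\neq0$. The squares of $y$ have weight at least $t$. Hence they lie in $I$, and all their faces have weight $t$. The other squares of $\partial z$ are disjoint from $I$, so $\partial y=0$. Thus $y=\partial z'$ for a finite non-empty set $z'$ of cubes.

It follows that $y$ contains squares parallel to each coordinate plane. As $w$ is constant on the vertices of these squares, $\Lambda$ is diagonal by \eqref{eq:quadratic}. Since $p_i\neq0$, the equation $a(x,e_i)=0$ holds for only one value $k_i$ of $x_i$. If $x+[0,1]^3$ belongs to $z'$, then some translate of its top square in the direction $e_3$ belongs to $y$. So $x_1=k_1$ and $x_2=k_2$, and in the same way $x_3=k_3$. Therefore $z'$ is a single flat cube, whose boundary lies in $I$. If some $p_i$ were positive, the ray from a vertex of this cube in the direction $e_i$ would lie in $S_t$, and hence in $I$. So $\Lambda$ is negative definite, we are in the case of Borromean type, and $y(z)=\partial c_0$.

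The cube $c_0$ forms a class by itself. For any other class $z$ we have just shown that $y(z+c_0)=0$. So $z$ contains all the ordinary cubes touching $I$.
\end{proof}

\subsection{Removing the length three maps.}

\begin{prop}
\label{prop:remove}
Suppose that there is no spike. Let $\delta,\delta'$ be weight raising maps sending each cube to a sum of its vertices. In the case of Borromean type, suppose that $\delta c_0$ and $\delta'c_0$ have the same number of terms modulo $2$. Then $\cH(\delta)\cong\cH(\delta')$.
\end{prop}

\begin{proof}
Put $\theta=\delta+\delta'$. In the case of Borromean type, an island contains all or none of the vertices of $c_0$, so $\theta c_0$ pairs to zero with every island.

For each $n$-island $I$ we construct a weight raising map $\varphi_I$ from squares to sums of vertices of $I$, with the following properties:
\begin{enumerate}[(a)]
\item $\varphi_I$ vanishes on squares not touching $I$, and $\varphi_I\partial c_0=0$ in the case of Borromean type;
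\item $\langle(\theta+\varphi_I\partial)c,I'\rangle=0$ for every $n'$-island $I'\subseteq I$ with $n'\geq n$, and every cube $c$ with $w(c)\geq n'-1$.
\end{enumerate}
Let $v$ be a vertex of $I$ of greatest weight $t$. We use induction on $t-n$. Let $I_1,\dots,I_k$ be the $(n+1)$-islands in $I$; there are none when $t=n$. They are disjoint, so $\varphi'=\sum_j\varphi_{I_j}$ satisfies (a), and satisfies (b) for $n'>n$. Consider the set
\[\Gamma=\{c\mid w(c)\geq n-1,\ \langle(\theta+\varphi'\partial)c,I\rangle=1\}.\]
By (a), it is a finite set of ordinary cubes touching $I$. If $w(c)\geq n$, then all vertices of $(\theta+\varphi'\partial)c$ have weight at least $n+1$, and so
\[\langle(\theta+\varphi'\partial)c,I\rangle=\sum_j\langle(\theta+\varphi'\partial)c,I_j\rangle=0.\]
Thus every cube in $\Gamma$ has weight exactly $n-1$.

Let $c_I$ be a cube given by Lemma \ref{lem:paths}(i). For each $c\in\Gamma$, choose a path from $c$ to $c_I$ as in Lemma \ref{lem:paths}(ii). Each time the path crosses a square, add $v$ to the value of $\varphi'$ on that square. Let $\varphi_I$ be the result. It raises weight, because the squares crossed have weight less than $t$. Each path changes $\varphi'\partial$ only at its two ends $c$ and $c_I$, where it adds $v$. These cubes are ordinary and have weight less than $n$, so (a) and the cases $n'>n$ of (b) still hold. As $w(c_I)\leq n-2$, property (b) now holds for $n'=n$ too. This completes the induction.

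It remains to assemble a single map $\varphi$ as in Lemma \ref{lem:algebra}.

\emph{Case I: $\Lambda$ is not negative definite.} Choose $\xi\in\Z^3$ with $\xi^T\Lambda\xi>0$. Join a given vertex $v$ to $v+\xi$ by edges, and continue periodically. The weights of the vertices on this infinite route tend to $+\infty$. By \eqref{eq:edge}, an edge in the direction $e_i$ has weight at least that of its lower-weight end minus $V_i(0)$. So $v$ lies in an infinite component of $S_n$ for $n\ll0$. Call an $n$-island \emph{maximal} if it is not contained in an $(n-1)$-island. Every island then lies in a maximal one, and distinct maximal islands are disjoint. We let $\varphi$ be the sum of $\varphi_I$ over the maximal islands.

\emph{Case II: $\Lambda$ is negative definite.} Now every $S_n$ is finite. The sum $\varphi^{(m)}$ of $\varphi_I$ over all $m$-islands satisfies the equations of Lemma \ref{lem:algebra} for $n\geq m$. A weight raising map has only finitely many possible values on a given square. So there is a sequence $m\to-\infty$ along which $\varphi^{(m)}$ is eventually constant on each square. We let $\varphi$ be the limit. Each equation involves only the six squares of a cube, so $\varphi$ satisfies all of them.
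\end{proof}

\subsection{Proof of Theorem \ref{thm:three}.}
By Lemma \ref{lem:spike}, condition \eqref{eq:range} excludes spikes. By Fact \ref{fact:H}, the function $w$ is determined by the Alexander data, $\Lambda$ and $\s^0$. For an algebraically split 3-component link, the coefficient of $z^4$ in the Conway polynomial is $\mu_{123}(L)^2$, where $\mu_{123}$ is the triple linking number \cite{Cochran}. So Theorem \ref{thm:three} follows from the next statement.

\begin{thm}
\label{thm:explicit}
Let $L$ be a 3-component $L$-space link, let $\det\Lambda\neq0$, and suppose that the weight function of $\uu$ has no spike. Then $\HFm(S^3_\Lambda(L),\uu)$ is isomorphic, as a graded module, to the completion of $\cH(\delta_0)$, where $\delta_0$ is as follows.
\begin{enumerate}[(i)]
\item If $(L,\Lambda,\uu)$ is of Borromean type and $\mu_{123}(L)$ is odd, then $\delta_0$ sends $c_0$ to one of its vertices and all other cubes to zero.
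\item Otherwise $\delta_0=0$, so that $\HFm$ is the completed lattice homology.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\delta$ be the map coming from Proposition \ref{prop:model}. By Proposition \ref{prop:remove}, it suffices to show that in the case of Borromean type, the number $\nu$ of terms of $\delta c_0$ is congruent to $\mu_{123}(L)$ modulo $2$. As in \cite{GLLM}, we compare with the $0$-surgery.

The link is algebraically split, and the faces of $c_0$ carry the complexes $\Am_{\mathbf 0}(L_B)$. The surgery complex of $S^3_{0,0,0}(L)$ in its torsion $\Spinc$ structure consists of one copy of each of these eight complexes, with the same maps $\Phi^{\vec M}$, summed over the orientations of each sublink $M$. We perturb it using the same retractions as before. The result is obtained from the subcomplex spanned by the faces of $c_0$ by identifying parallel faces. Since $c_0$ is flat, the maps of length one cancel in pairs. What remains is $\nu$ times a power of $U$, from the cube to the vertex. So the homology has rank $8$ over $\F[[U]]$ if $\nu$ is even, and rank $6$ if $\nu$ is odd.

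By Lidman's theorem \cite{Lidman}, for a 3-manifold with $H_1=\Z^3$ this rank is $8$ if the triple cup product is even, and $6$ if it is odd. The triple cup product of $S^3_{0,0,0}(L)$ is $\pm\mu_{123}(L)$.
\end{proof}

\begin{example}
Consider the $(-1,-1,-1)$-surgery on the Borromean rings. Here $\mu_{123}=\pm1$. The proper faces of $c_0$ have the greatest weight $t$, and $w(c_0)=t-1$. The space $S_t$ is a 2-sphere, and $S_n$ is contractible for $n<t$. So the lattice homology is $\F[U]\oplus\F$. In $\cH(\delta_0)$, however, $U$ times the class of the sphere is the class of a vertex, so $\cH(\delta_0)\cong\F[U]$. This agrees with the fact that the surgery is a Poincar\'e sphere.
\end{example}

\section{Examples of mutant $L$-space links}

\subsection{Two operations on $L$-space links.}
We use the following three facts.

\begin{fact}[{\cite[Proposition 2.1]{OSlens}}]
\label{fact:triangle}
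Let $Y,Y',Y''$ be Dehn fillings of one manifold along three slopes at pairwise distance one. If $Y'$ and $Y''$ are $L$-spaces and $|H_1(Y)|=|H_1(Y')|+|H_1(Y'')|$, then $Y$ is an $L$-space.
\end{fact}

\begin{fact}[{\cite[Proposition 1.11]{Liu}}]
\label{fact:criterion}
A link is an $L$-space link if it has a framing whose restriction to each sublink has positive determinant and gives an $L$-space.
\end{fact}

\begin{fact}[{\cite[Section 7]{Gordon}}]
\label{fact:cable}
Let $r$ be odd. The $2r$-surgery on the $(2,r)$-cable of a link component gives the $\frac r2$-surgery on that component, connected sum with $\R P^3$. The $(2r-1)$-surgery on the cable gives the $\frac{2r-1}4$-surgery on that component.
\end{fact}

Our tangles run from left to right. Let $\sigma$ be the right-handed half twist of two horizontal strands, in which the strand coming from the upper left passes over. The next lemma is the deletion--contraction argument of Agol \cite{Agol}.

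\begin{lem}
\label{lem:clasp}
Suppose that a link $L$ contains the tangle $\sigma^2$, with its strands in different components. Let $L^{=}$ be obtained by replacing it with two horizontal arcs, and $L^{)(}$ by replacing it with two vertical arcs. If $L^=$ and $L^{)(}$ are $L$-space links, then so is $L$.
\end{lem}

\begin{proof}
Give $L$ a large framing $\Lambda$. Add an unknot encircling the two strands, and let $u$ be its vector of linking numbers with $L$. Slope $\infty$ on this unknot gives $S^3_\Lambda(L)$. Slope $1$ gives the large surgery on $L^=$ with framing matrix $\Lambda-uu^T$. For slope $0$, slide one strand over the other, and cancel the second strand's component against the unknot. This gives a large surgery on $L^{)(}$. As $\Lambda$ and $\Lambda-uu^T$ are positive definite, the three first homology groups have orders $\det\Lambda$, $(1-u^T\Lambda^{-1}u)\det\Lambda$ and $(u^T\Lambda^{-1}u)\det\Lambda$. Fact \ref{fact:triangle} applies.
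\end{proof}

The second operation is cabling with a large slope; compare \cite{BG}.

\begin{lem}
\label{lem:cable}
Replacing some components of an $L$-space link by their $(2,r)$-cables gives an $L$-space link for all sufficiently large odd $r$.
\end{lem}

\begin{proof}
Applying Fact \ref{fact:triangle} to the slopes $k+\frac12,k,k+1$, one component at a time, shows that surgeries on an $L$-space link with large coefficients in $\frac12\Z$ are $L$-spaces. Give every component of the new link the framing $2r$. By Fact \ref{fact:cable}, the surgery on each sublink is an $L$-space for large $r$. The linking numbers do not depend on $r$, so the determinants are positive for large $r$. Now use Fact \ref{fact:criterion}.
\end{proof}

\subsection{The links $L_\eta$.}
Let $X_{m,n}$ be the tangle in Figure \ref{fig:X}. It consists of two strands and a closed component, which we call a \emph{ring}. Put $X_+=X_{2,1}$ and $X_-=X_{1,2}$.

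\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65,thick]
\draw[->] (0,3)--(6,3);
\draw[->] (0,0)--(6,0);
\draw (1.5,2)--(4.5,2) arc (90:-90:.5)--(1.5,1) arc (270:90:.5);
\draw[fill=white] (2,1.7) rectangle (4,3.3);
\node at (3,2.5) {$\sigma^{2m}$};
\draw[fill=white] (2,-.3) rectangle (4,1.3);
\node at (3,.5) {$\sigma^{2n}$};
\end{tikzpicture}
\caption{\textbf{The tangle $X_{m,n}$.}}
\label{fig:X}
\end{figure}

For $\eta\in\{\pm1\}^3$, consider the product
\[T_\eta=X_{\eta_1}\,\sigma^{-1}\,X_{\eta_2}\,\sigma^{-1}\,X_{\eta_3}\,\sigma^{-1}.\]
We close up tangles as one closes up braids. In each link below, the two strands close up to a knot $K$, oriented from left to right. The ring $R_i$ of $X_{\eta_i}$ is oriented so that $\lk(K,R_i)=1$. Fix $l\geq5$ and a large odd integer $r$.

\begin{defn}
\leavevmode
\begin{enumerate}[(i)]
\item $M_\eta=K\cup R_1\cup R_2\cup R_3$ is the closure of $T_\eta$.
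\item $N_\eta$ is obtained from $M_\eta$ by replacing each $R_i$ with its $(2,r)$-cable.
\item $L_\eta$ is obtained from the closure of $\sigma^8\,(X_{1,0})^{l-5}\,T_\eta$ by replacing each $R_i$ with its $(2,r)$-cable, and adding the $(2,1)$-cable $F'$ of the braid axis $F$.
\end{enumerate}
\end{defn}

The rings of the tangles $X_{1,0}$ are meridians of $K$. We orient them and $F'$ so that they link $K$ positively. The link $L_\eta$ has $l$ components. It is non-split, since every other component has non-zero linking number with $K$.

\begin{prop}
\label{prop:links}
For $r$ sufficiently large, the eight links $L_\eta$ are $L$-space links with the same Alexander data. Every integral surgery on $N_\eta$ is an integral surgery on $L_\eta$, and the framing of $L_\eta$ depends on that of $N_\eta$ but not on $\eta$.
\end{prop}

\begin{proof}
Rotation by $\pi$ about the horizontal axis takes $X_+$ to $X_-$. It preserves the direction of the strands, and their total linking number with the ring. So the links $L_\eta$ are related by Conway mutations in which both open strands belong to $K$. The same is true of corresponding sublinks containing $K$, while corresponding sublinks not containing $K$ are isotopic. By a theorem of Zibrowius \cite{Zibrowius}, a mutation whose open strands lie in the same component preserves the Conway-normalized multi-variable Alexander polynomial. So the Alexander data agree.

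Next, consider the closure of a word in $\sigma^{\pm1}$ and in tangles $X_{m,n}$ with $\min(m,n)\leq1$, in which the exponent sum of $\sigma$ is odd and at least $5$. We claim that its union with $F'$ is an $L$-space link. Together with Lemma \ref{lem:cable}, this shows that $L_\eta$ is an $L$-space link.

The two replacements of Lemma \ref{lem:clasp}, made in the lower box of $X_{m,1}$, give $X_{m,0}$ and $\sigma^{2m}$. Made in the upper box of $X_{m,0}$ with $m\geq1$, they give $X_{m-1,0}$ and the trivial braid. The tangles $X_{1,n}$ and $X_{0,n}$ behave symmetrically, and the ring of $X_{0,0}$ is a split unknot. By induction on the sum of all the indices $m,n$, it suffices to treat $T(2,k)\cup F'$ with $k\geq5$ odd. Give $T(2,k)$ a large framing $p$, and give the unknot $F'$ the framing $2$. The determinant is $2p-16>0$. By Fact \ref{fact:cable}, the surgery on $F'$ amounts to $\frac12$-surgery on $F$, which inserts $\sigma^{-4}$, together with a summand $\R P^3$. So we obtain the $L$-space $S^3_{p-8}(T(2,k-4))\#\R P^3$. The surgery on either component alone is also an $L$-space, and the claim follows from Fact \ref{fact:criterion}.

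Finally, $1$-surgery on $F'$ is $\frac14$-surgery on $F$. This cancels $\sigma^8$ and lowers the framing of $K$ by $16$. Performing $1$-surgery on the $l-5$ meridians removes them, and lowers that framing by a further $l-5$. What is left is $N_\eta$.
\end{proof}

\section{Surgeries on the mutant links}

\subsection{The Thurston norm of $M_\eta$.}
We identify $\phi\in\Z^3$ with the cohomology class on the exterior of $M_\eta$ which takes the value $0$ on the meridian of $K$, and $\phi_i$ on the meridian of $R_i$. Let $x_\eta(\phi)$ be its Thurston norm \cite{Thurston}.

\begin{prop}
\label{prop:norm}
For every $\eta$ we have $x_\eta(e_i)\leq2$ and $x_\eta(\eta)\leq4$, and there is $\epsilon\in\{\pm1\}^3$ with $x_\eta(\epsilon)\geq6$.
\end{prop}

\begin{proof}
Place the three rings in the projection sphere, so that they bound disjoint disks $D_i$ in it, and let $P$ be the complementary pair of pants. In $X_{m,n}$ with $m,n\geq1$, the upper strand always passes over the ring on entering the region of the disk, and under it on leaving. It therefore starts in front of the sphere, pierces the disk $m$ times from front to back, crosses $P$ the $m-1$ times in between, and ends behind the sphere. Likewise, the lower strand starts behind, pierces the disk $n$ times from back to front, crosses $P$ the $n-1$ times in between, and ends in front. In the following crossing $\sigma^{-1}$, the strand in front moves up and the strand behind moves down, as the next tangle requires. So $K$ need not meet the sphere anywhere else.

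Thus $K$ meets each $D_i$ three times, and meets $P$ three times. The punctured disks give $x_\eta(e_i)\leq2$. The rings of $X_+$ and $X_-$ are oriented oppositely in the sphere, so $\partial P=\pm\sum\eta_iR_i$. The punctured pair of pants gives $x_\eta(\eta)\leq4$.

For the lower bound, perform $0$-surgery on the unlink $R_1\cup R_2\cup R_3$, and let $E$ be the exterior of $K$ in the resulting $\#^3S^1\times S^2$. Let $y_i$ be the free generator of $\pi_1(\#^3S^1\times S^2)$ dual to $D_i$. Writing $X_{\eta_i}=X_{m_i,n_i}$, we see that $K$ represents the cyclic word
\[\gamma=y_1^{m_1}\,y_2^{-n_2}\,y_3^{m_3}\,y_1^{-n_1}\,y_2^{m_2}\,y_3^{-n_3}.\]
The Whitehead graph of $\gamma$ has vertices $y_i^{\pm1}$, and an edge from each letter of $\gamma$ to the inverse of the next letter. It consists of the triangles $\{y_1,y_2,y_3\}$ and $\{y_1^{-1},y_2^{-1},y_3^{-1}\}$, together with an edge from $y_i$ to $y_i^{-1}$ for each $i$. This prism is connected and has no cut vertex. By Whitehead's lemma \cite{Stallings}, $\gamma$ is not conjugate into a proper free factor.

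It follows that $E$ contains no non-separating sphere. It contains no non-separating disk either. If such a disk had inessential boundary, it would give a non-separating sphere. Otherwise its boundary would be a meridian of $K$, as $K$ has infinite order in homology. Then $K$ would meet a sphere once, and would lie in a summand $S^1\times S^2$.

We have $H^1(E)=\Z^3$, with the same coordinates $\phi$. Let $x_E$ be the Thurston norm of $E$. By the last paragraph, each class has a norm-minimizing dual surface with no spheres, no disks and no inessential boundary curves. Its boundary is homologous to $\pm(\phi_1+\phi_2+\phi_3)$ meridians. The Euler characteristic of an oriented surface has the parity of the number of its boundary curves, so
\[x_E(\phi)\equiv\phi_1+\phi_2+\phi_3\pmod2.\]
By \cite{Thurston}, $x_E$ is the maximum of finitely many integral linear forms. One of them, say $\kappa$, equals $x_E$ on an open cone. This cone contains lattice points in every class modulo $2$, so all three coefficients of $\kappa$ are odd. If $\epsilon$ is the vector of their signs, then $x_E(\epsilon)\geq\kappa(\epsilon)\geq3$.

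The link $M_\eta$ is non-split, so its exterior is irreducible and has incompressible boundary. Take a norm-minimizing surface $\Sigma$ dual to $\epsilon$ in this exterior, without spheres or disks. The class $\epsilon$ vanishes on the longitude of each $R_i$. After joining oppositely oriented boundary curves by annuli, we may assume that $\Sigma$ has exactly one boundary curve at each $R_i$, a longitude. Cap off these three curves to get a surface $\hat\Sigma\subset E$. A component containing a cap meets the core of that surgery torus once, so it is non-separating. Hence $\hat\Sigma$ has no spheres or disks, and
\[3\leq x_E(\epsilon)\leq-\chi(\hat\Sigma)=x_\eta(\epsilon)-3.\qedhere\]
\end{proof}

\subsection{Link Floer homology.}
Fix $\eta$, and fix $\epsilon$ as in Proposition \ref{prop:norm}. Thus
\[x_\eta(\epsilon)\geq6,\qquad x_\epsilon(\epsilon)\leq4.\]
Let $J$ and $J'$ be the mirrors of $N_\eta$ and $N_\epsilon$. In both, reverse the orientation of the $i$th cable whenever $\epsilon_i=-1$. Number the components from $0$ to $3$, with the mirror of $K$ first. The links $J$ and $J'$ have the same linking numbers.

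Put $g=(r+5)/2$. Below, $C$ denotes a constant which is independent of $r$, and which may change from line to line.

\begin{lem}
\label{lem:corner}
Both $\HFLh(J)$ and $\HFLh(J')$ are supported in Alexander gradings $\s$ with $|s_0|\leq C$ and $s_1,s_2,s_3\leq g$. The part with $s_1=s_2=s_3=g$ is non-zero for $J$, and zero for $J'$.
\end{lem}

\begin{proof}
For a link without split unknotted components, Ozsv\'ath and Szab\'o \cite{OSnorm} proved that
\[2\max\{h\cdot\s\mid\HFLh(\s)\neq0\}=x(h)+\sum_i|h_i|,\]
where $x$ is the Thurston norm and $h_i$ is the value of $h$ on the $i$th meridian. The knot $K$ has a Seifert surface whose genus and number of intersections with the cables do not depend on $r$. This bounds $s_0$.

The exterior of $N_\eta$ is the union of the exterior of $M_\eta$ and three cable spaces, glued along incompressible tori. The norm is additive over such a decomposition \cite[Proposition 3.5]{EN}. The class $h=(0,\phi)$ restricts to $2\phi$ on the exterior of $M_\eta$. On the $i$th cable space it is $\phi_i$ times the class of a fiber surface of Euler characteristic $-r$. So for $N_\eta$,
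\[x(0,\phi)=2x_\eta(\phi)+r\sum_i|\phi_i|,\]
and similarly for $N_\epsilon$. Taking $\phi=e_i$ gives $|s_i|\leq g$. Taking $\phi=\epsilon$ shows that the maximum of $s_1+s_2+s_3$ is at least $(3r+15)/2=3g$ for $J$, and at most $3g-2$ for $J'$.
\end{proof}

We call the part with $s_1=s_2=s_3=g$ the \emph{corner}. The purpose of the cables is to separate the corner from the sublinks by the Maslov grading.

\begin{lem}
\label{lem:maslov}
The corner of $\HFLh(J)$ lies in Maslov degrees at least $3r-C$. If a sublink of $J$ or $J'$ omits at least one cable, then its $\HFLh$ lies in degrees at most $2r+C$.
\end{lem}

\begin{proof}
Suppose that a link with at most four components has a diagram with $n_+$ positive and $n_-$ negative crossings. We claim that its $\HFLh$ lies in degrees between $-n_+-C$ and $n_-+C$. For knots, this follows from the Kauffman state description \cite{OSalternating}, in which a positive crossing contributes $0$ or $-1$ to the degree, and a negative crossing contributes $0$ or $1$. A link with more components is the oriented resolution in a skein triple whose other two members have one component fewer, and diagrams with at most two more crossings. In the skein exact sequence \cite{OSknots}, the maps to and from the resolution shift degree by a fixed amount. Also, $\HFLh$ agrees with the knot Floer homology of the link up to a fixed shift \cite[Theorem 1.1]{OSlinks}. The claim follows by induction.

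In the evident diagrams of $J$ and $J'$, each cable has $r$ negative self-crossings, and there are at most $C$ other crossings. This gives the bound for sublinks, and shows that $\HFLh(J)$ lies in degrees at least $-C$. Now use the symmetry
\[\HFLh_d(J,\s)\cong\HFLh_{d-2(s_0+\dots+s_3)}(J,-\s)\]
of \cite[Section 8]{OSlinks}. On the corner it gives $d\geq6g-C\geq3r-C$.
\end{proof}

\subsection{Generalized Floer complexes.}
We use the full link Floer complex $\mathcal{CFL}$; see \cite[Section 2]{HSZ} for the conventions. It is a finitely generated free complex over $\F[W_0,Z_0,\dots,W_3,Z_3]$. The variable $W_i$ lowers the Maslov degree by $2$ and the $i$th Alexander grading by $1$. The variable $Z_i$ preserves the Maslov degree and raises the $i$th Alexander grading by $1$. After cancellation, we may assume that the differential is zero modulo the variables, so that the generators form a basis of $\HFLh$. Up to completion, $\Am_\s$ is the part of $\mathcal{CFL}$ in Alexander grading $\s$, with $U_i=W_iZ_i$. Put $\Ah_\s=\Am_\s/U_0\Am_\s$.

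\begin{prop}
\label{prop:As}
For $r$ sufficiently large, there is $\s$ such that $H_*(\Ah_\s(J))$ and $H_*(\Ah_\s(J'))$ are not isomorphic as graded vector spaces.
\end{prop}

\begin{proof}
Let $\s=(s_0,g-1,g-1,g-1)$, with $s_0$ to be chosen. For either link, let $\mathcal{E}$ be the iterated mapping cone of the maps $Z_1,Z_2,Z_3$ between the eight complexes $\Ah_{\s+\sum_{i\in B}e_i}$, where $B\subseteq\{1,2,3\}$. Let $\mathcal{E}_0\subset\mathcal{E}$ be the subcomplex formed by the seven terms with $B\neq\emptyset$. Then $\mathcal{E}/\mathcal{E}_0$ is $\Ah_\s$, shifted in degree by $3$.

By Lemma \ref{lem:corner}, for $i\geq1$ the map $Z_i$ is an isomorphism on any Alexander grading whose $i$th coordinate is at least $g$. So a coordinate equal to $g$ may be replaced by $+\infty$, which amounts to deleting that component \cite{MO}. Each of the seven terms of $\mathcal{E}_0$ is therefore quasi-isomorphic to a complex $\Ah$ of a sublink omitting a cable. No variable raises the degree, so by Lemma \ref{lem:maslov},
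\begin{equation}
\label{eq:low}
H_*(\mathcal{E}_0)\text{ lies in degrees at most }2r+C.
\end{equation}

The sequence $W_0Z_0,Z_1,Z_2,Z_3$ is regular. So $\mathcal{E}$ is quasi-isomorphic to the part of
\[\mathcal{CFL}/(W_0Z_0,Z_1,Z_2,Z_3)\]
in Alexander grading $(s_0,g,g,g)$. Let $G$ be the part of $\mathcal{CFL}/(Z_1,Z_2,Z_3)$ whose last three Alexander gradings equal $g$, and let $G_{s_0}\subset G$ be the part with $0$th Alexander grading $s_0$. By Lemma \ref{lem:corner}, $G$ is freely generated over $\F[W_0,Z_0]$ by the corner, and
\[\mathcal{E}\simeq G_{s_0}/W_0Z_0\,G_{s_0}.\]

For $J'$ we have $G=0$. By \eqref{eq:low}, $H_*(\Ah_\s(J'))$ lies in degrees at most $2r+C$, for every $s_0$.

For $J$, the complex $G/(W_0,Z_0)$ is non-zero and has zero differential. It is quasi-isomorphic to an iterated mapping cone of copies of $G$, so $H_*(G_{s_0})\neq0$ for some $s_0$. The map $Z_0:G_k\to G_{k+1}$ is an isomorphism for $k\geq C$, and $W_0:G_k\to G_{k-1}$ is an isomorphism for $k\leq-C$. So we may take $|s_0|\leq C$. The degrees in $H_*(G_{s_0})$ are bounded above, so $W_0Z_0$ does not act surjectively on it, and hence $H_*(\mathcal{E})\neq0$. A basis of $G_{s_0}/W_0Z_0\,G_{s_0}$ consists of the corner generators multiplied by powers of $W_0$ or $Z_0$ with exponent at most $C$. By Lemma \ref{lem:maslov}, $H_*(\mathcal{E})$ lies in degrees at least $3r-C$. For large $r$, it follows from \eqref{eq:low} that $H_*(\Ah_\s(J))$ is non-zero in some degree at least $3r-C$. This exceeds the bound for $J'$ when $r$ is large.
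\end{proof}

\subsection{Proof of Theorem \ref{thm:five}.}
\begin{proof}
Fix $r$ large enough for Propositions \ref{prop:links} and \ref{prop:As}, and fix $\s$ as in the latter. Let $\Lambda'=\Lambda(p_0,\dots,p_3)$ be a large framing, and put $Y=S^3_{\Lambda'}(J)$ and $Y'=S^3_{\Lambda'}(J')$. By the large surgery theorem \cite[Theorem 12.1]{MO}, we have
\[\HFh(Y,[\s])\cong H_*(\Ah_\s(J)),\qquad\HFh(Y',[\s])\cong H_*(\Ah_\s(J')),\]
with a degree shift which depends only on $\Lambda'$ and $\s$; for the absolute grading see \cite{BG} or \cite[Theorem 10.2]{Zemke}. So these two graded groups differ.

It remains to choose $\Lambda'$ so that the grading remembers the $\Spinc$ structure. The $0$th component has linking number $\pm2$ with each cable, and the cables do not link each other. Hence
\[\det\Lambda'=p_0p_1p_2p_3-4(p_1p_2+p_1p_3+p_2p_3).\]
Take $p_1,p_2,p_3$ to be distinct large primes. By Dirichlet's theorem, there are arbitrarily large $p_0$ for which $\det\Lambda'$ is an odd prime $p$.

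Identify the $\Spinc$ structures of $Y$ and of $Y'$ with $\Z^4/\Lambda'\Z^4\cong\Z/p\Z$, with the self-conjugate one at the origin. By the formula $(c_1^2-2\chi-3\sigma)/4$, the degrees in the $\Spinc$ structure $y$ are congruent modulo $\Z$ to $y^T(\Lambda')^{-1}y$ plus a constant depending only on $\Lambda'$. A non-degenerate quadratic form on $\Z/p\Z$ determines $y$ up to sign. So for one coset of $\Z$ in $\mathbb{Q}$, the parts of $\HFh(Y)$ and $\HFh(Y')$ with degrees in that coset come exactly from $[\s]$ and its conjugate. Conjugate $\Spinc$ structures have isomorphic graded Floer homology. Therefore $\HFh(Y)\not\cong\HFh(Y')$ as graded vector spaces, and by duality the same holds for $-Y$ and $-Y'$.

The manifolds $-Y$ and $-Y'$ are the $(-p_0,\dots,-p_3)$-surgeries on $N_\eta$ and $N_\epsilon$. By Proposition \ref{prop:links}, they are surgeries with a common framing $\Lambda$ on the $L$-space links $L=L_\eta$ and $L'=L_\epsilon$, which have the same Alexander data. Finally, $|\det\Lambda|=p\neq0$.
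\end{proof}

\end{document}
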